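# Stable islands in the three-dimensional stadium billiard for arbitrary radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stadium billiard formed by two perpendicular quarter cylinders in direct contact is a standard model of chaos in three dimensions. Numerical searches found no stable orbit for unequal radii, and no island could be confirmed for equal radii. We prove that for every choice of the radii the billiard has infinitely many elliptic periodic orbits. Each is surrounded by invariant tori of positive measure. The billiard is therefore neither ergodic nor completely hyperbolic. The orbits accumulate on a rhombus in the plane where the cylinders meet, and we determine their multipliers asymptotically. The islands survive a small separation of the cylinders.

## I. INTRODUCTION

Billiards are the main testing ground for the relation between classical chaos and the statistics of wave spectra [1]. Such tests require a cavity whose classical dynamics is known. In two dimensions the Bunimovich stadium [2] is a convex example for which chaos has been proved. In three dimensions the situation is more delicate, since a curved wall focuses differently in different directions.

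We first recall what is known. Wojtkowski [3] showed that spherical caps can support linearly stable orbits even when they are far apart. Bunimovich and Rehacek [4] found conditions under which such caps produce chaos. Gilbert and Sanders [5] studied stable and chaotic regimes in a cylinder cut by planes. Papenbrock [6] proposed a convex stadium made of two perpendicular half cylinders. Hyperbolicity and ergodicity of this billiard were established by Bunimovich and Del Magno [7] for cylinders that are sufficiently far apart; see also Ref. [8].

These proofs do not cover cylinders in direct contact, which is the geometry of the microwave experiment of Ref. [9]. The billiard is then

$$
\Omega=\{x^2+z_+^2\le r_1^2,\quad y^2+z_-^2\le r_2^2\},\qquad z_\pm=\max(\pm z,0).
$$

Its desymmetrized version is the part with $x,y\ge0$, whose flow is obtained by folding that of $\Omega$.

The evidence for chaos in $\Omega$ is numerical. For $r_1=r_2$, all trajectories sampled in Ref. [6] had positive Lyapunov exponents. Dietz, Mößner, Papenbrock, Reif and Richter [10] computed more than 2000 periodic orbits for $r_1=\sqrt2\,r_2$. All were unstable, and they concluded that stable orbits are absent for unequal radii. For $r_1=r_2$ they found an apparently stable orbit but could not detect an island around it.

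In this work we show that islands exist for all radii. Define

$$
\varpi=2\int_0^1\frac{dt}{\sqrt{1-t^4}},\qquad 
\cos\nu_0=\sqrt2\,\cos\frac{\pi\sqrt{21}}{12},\quad 0<\nu_0<\frac\pi2 . \tag{1}
$$

**Theorem.** *Let $r_1,r_2>0$. For every sufficiently large even $N$, the desymmetrized billiard has a periodic orbit with $6N+2$ reflections per period, not counting those at the symmetry planes. It has the following properties.*

1. *Unfolded to $\Omega$, it stays within $O(1/N)$ of the rhombus that joins the midpoints of the sides of the rectangle $\Omega\cap\{z=0\}$.*
2. *Its multipliers are $e^{\pm i\vartheta_1}$ and $e^{\pm i\vartheta_2}$, where $N\vartheta_1^2\to20\sqrt6\,\varpi^2/17$ and $\vartheta_2\to2\nu_0$ as $N\to\infty$.*
3. *Every neighborhood of it contains a set of positive Liouville measure filled with invariant tori carrying quasiperiodic motion.*

*In particular, neither $\Omega$ nor its desymmetrized version is ergodic, and all Lyapunov exponents vanish on a set of positive measure.*

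The orbits consist of long stretches of slow motion, interrupted by short events that deliver a phase-dependent kick. Stable orbits of this general kind are known from separatrix crossings [11] and piecewise smooth Fermi–Ulam models [12]. We also use Yoshida's stability formula for quartic potentials [13] and the Kolmogorov–Arnold–Moser (KAM) theorem. No step relies on numerical computation.

In Sect. II we derive a normal form for the motion near the rhombus. In Sect. III we construct the periodic orbits and their islands, and Sect. IV summarizes the results. Two technical calculations are given in the appendices.

## II. MOTION NEAR THE PLANE $z=0$

We first write the length of a trajectory in suitable coordinates and then treat its quadratic, cubic and quartic terms in turn. The symbol $O(m)$ denotes analytic terms of order at least $m$ at the origin. For a function $f(q,p)$ we write $X_f=(\partial_pf,-\partial_qf)$, and $e^{f}$ is the time-one map of $X_f$.

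### A. Length of a trajectory

Let $R^2=r_1^2+r_2^2$ and $\sigma_n=(-1)^n$. Put $c_n=r_1^2/R^2$ for even $n$ and $c_n=r_2^2/R^2$ for odd $n$. Thus $c_n=\frac12+\sigma_n\gamma$ for a constant $\gamma$.

A trajectory near the rhombus visits the four side walls of $\Omega$ cyclically. We describe its $n$th reflection point by $\xi_n=(\zeta_n,\phi_n)$, where $z_n=r_1r_2\zeta_n/R$ and

$$
(x_n,y_n)=\begin{cases}\pm\big(r_1(1-F_n),\ r_2\phi_n\big),& n\text{ even},\\ \pm\big(r_1\phi_n,\ r_2(1-F_n)\big),& n\text{ odd},\end{cases}
\qquad F_n=1-\sqrt{1-\chi_nc_{n+1}\zeta_n^2}.
$$

The upper sign applies for $n\equiv0,1$ mod 4. Each wall is curved on one side of $z=0$ and flat on the other, so that

$$
\chi_n=1\ \text{(curved) if }\sigma_n\zeta_n>0,\qquad \chi_n=0\ \text{(flat) if }\sigma_n\zeta_n<0. \tag{2}
$$

We shall prescribe the sequence $\chi_n$ and verify (2) afterwards.

The $n$th chord has horizontal components $R\sqrt{c_n}\,(1-\sigma_n\phi_{n+1}-F_n)$ and $R\sqrt{c_{n+1}}\,(1-\sigma_n\phi_n-F_{n+1})$. Its length is therefore $R(M_n^2+c_0c_1D_n)^{1/2}$, where

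$$
\begin{aligned}
M_n&=1-\sigma_nm_n-c_nF_n-c_{n+1}F_{n+1},\qquad m_n=c_n\phi_{n+1}+c_{n+1}\phi_n,\\
D_n&=(\Delta\phi_n-\sigma_n\Delta F_n)^2+(\Delta\zeta_n)^2,
\end{aligned}
$$

and $\Delta f_n=f_{n+1}-f_n$. The sum of the terms $\sigma_nm_n$ telescopes. Trajectories are thus the stationary sequences of $\sum L_n$, with

$$
L_n=\frac{(M_n^2+c_0c_1D_n)^{1/2}-1+\sigma_nm_n}{c_0c_1}
=-\frac{F_n}{c_{n+1}}-\frac{F_{n+1}}{c_n}+\frac{D_n}{2M_n}-\frac{c_0c_1}{8}D_n^2+O(5). \tag{3}
$$

The quadratic and cubic parts are

$$
\begin{aligned}
L_n^{(2)}&=\tfrac12\big[(\Delta\phi_n)^2+(\Delta\zeta_n)^2-\chi_n\zeta_n^2-\chi_{n+1}\zeta_{n+1}^2\big],\\
L_n^{(3)}&=\tfrac12\sigma_nm_n\big[(\Delta\phi_n)^2+(\Delta\zeta_n)^2\big]-\tfrac12\sigma_n\Delta\phi_n\,\Delta(\chi_nc_{n+1}\zeta_n^2).
\end{aligned}
$$

With the momenta $\pi_n=-\partial L_n/\partial\xi_n=\partial L_{n-1}/\partial\xi_n$, each chord defines an analytic symplectic map near the origin.

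For prescribed $\chi_n$ there are two symmetries. First, $L_n$ is even in $\zeta$. Second, if $\chi_{-n}=\chi_n$, then $\xi_n\mapsto-\xi_{-n}$ maps solutions to solutions. At $n=0$ this reversal acts as $(\xi,\pi)\mapsto(-\xi,\pi)$.

### B. Blocks and single steps

The linearized equations are

$$
\Delta\phi_n=\text{const},\qquad \zeta_{n+1}+\zeta_{n-1}=2(1-\chi_n)\zeta_n .
$$

We build orbits from two pieces. A *block* consists of three chords with reflections flat, curved, curved, flat. A *single step* is one chord between two flat reflections.

At flat reflections we use coordinates $w=(q,p)$, with $q=(h,\phi)$ and $p=(\eta,\kappa)$. Here $\kappa=\pi_\phi$ and $(h,\eta)=s(\zeta,\pi_\zeta)$. The sign $s$ is reversed after each block and kept after a single step. Since $L_n$ is even in $\zeta$, the maps below do not depend on $s$.

For a block starting at $n$ with sign $s$, the linear equations give

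$$
s(\zeta_n,\zeta_{n+1},\zeta_{n+2},\zeta_{n+3})=(h,\ h+\eta,\ -h,\ -h-\eta). \tag{4}
$$

The linear maps of a block and of a single step fix $p$ and act as

$$
T:(h,\phi)\mapsto(h+\eta,\phi+3\kappa),\qquad B:(h,\phi)\mapsto(h+\eta,\phi+\kappa).
$$

In particular $T=e^{H_2}$ with $H_2=\frac12(\eta^2+3\kappa^2)$.

By (4), a linearized block satisfies (2) exactly when $h$ has the sign of $-s\sigma_n$ at both of its ends. This sign is unchanged by a block and reversed by a single step. We therefore consider the itinerary

$$
N\text{ blocks with }h>0,\ \text{ single step},\ \ N\text{ blocks with }h<0,\ \text{ single step}, \tag{5}
$$

starting with $s=-\sigma_n$. It has $6N+2$ chords. We take $N$ even, so that the two single steps start at reflections of opposite parity.

### C. Cubic terms

Let $\ell(w)$ be the sum of $L_n^{(3)}$ along the linear motion that starts at $w$. By first-order perturbation theory, the exact map is the linear map composed on the right with $\mathrm{id}-X_\ell+O(3)$.

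Let $\sigma$ be the value of $\sigma_n$ at the initial reflection. A bar denotes the mean of the initial and final values of $h$ or $\phi$. In a block, $(\Delta\zeta_n)^2$ takes the values $\eta^2,4\bar h^2,\eta^2$, and $m_n=\frac12(\phi_n+\phi_{n+1})+\sigma_n\gamma\kappa$. Summing gives, for a block and for a single step,

$$
\begin{aligned}
\ell_T&=\sigma\big(\tfrac12\bar\phi\kappa^2+\bar\phi\eta^2-2\bar\phi\bar h^2-\kappa\eta\bar h\big)+\tfrac12\gamma\kappa(\eta^2+3\kappa^2),\\
\ell_B&=\tfrac12\sigma\bar\phi(\eta^2+\kappa^2)+\tfrac12\gamma\kappa(\eta^2+\kappa^2).
\end{aligned}
$$

Define

$$
\Lambda_\sigma=\sigma\big(-\phi h^2+\kappa\eta h+\tfrac34\phi\eta^2+\tfrac14\phi\kappa^2\big)-\tfrac12\gamma\kappa(h\eta+\phi\kappa).
$$

Expanding about the midpoints, one finds

$$
\ell_T=\Lambda_\sigma-\Lambda_{-\sigma}\circ T,\qquad 
\ell_B=\Lambda_\sigma-\Lambda_{-\sigma}\circ B+\sigma K(\bar q,p),
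$$

where

$$
K(q,p)=2h^2\phi-h\eta\kappa-\tfrac12\phi\eta^2 . \tag{6}
$$

At each flat reflection we now substitute $w\to e^{\Lambda_{\sigma_n}}(w)$. In the new coordinates a block is $T+O(3)$. A single step is

$$
V\circ\big(\mathrm{id}-\sigma X_K+O(3)\big)\circ V,\qquad V(q,p)=(q+p/2,\ p). \tag{7}
$$

Since $\Lambda_\sigma$ is odd in $q$, the substitution commutes with the reversal $\rho(q,p)=(-q,p)$.

Let $\Phi$ be the map of two consecutive blocks, starting at an even reflection. It satisfies $\rho\Phi\rho=\Phi^{-1}$, and its linear part is unipotent. A symplectic map with unipotent linear part has a unique formal logarithm with nilpotent linear part, and this logarithm is Hamiltonian [14]. By uniqueness, its Hamiltonian is invariant under $\rho$. Truncation gives a polynomial $H$ with

$$
\Phi=e^{2H}+O(8),\qquad H=H_2+O(4),\qquad H\circ\rho=H .
$$

Finally, we adjust the coordinates at odd reflections so that the first block of $\Phi$ equals $e^H$ exactly. This adjustment is $\mathrm{id}+O(3)$ and leaves (7) unchanged. From now on, *every block equals $e^H+O(8)$.*

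### D. Quartic terms

We need only the quartic part $U(q)$ of $H(q,0)$. It can be read off from the action $S=\sum_{n=0}^5L_n$ of 6-periodic sequences, with flat reflections at $n=0,3$.

Take the six reflection points of the orbit of $w=(q,0)$ and continue them periodically to a sequence $\xi(q)$. Since $\Phi(w)-w=O(3)$, the gradient of $S$ at $\xi(q)$ is $O(3)$. The first-order part of $\xi(q)$ is

$$
\phi_n=\phi,\qquad (\zeta_0,\dots,\zeta_5)=h\,(1,1,-1,-1,-1,1). \tag{8}
$$

Variations of the form (8) solve the linear equations and have zero momentum at $n=0$. The derivative of $S$ along them is therefore given by the jump in momentum, $-2\nabla U\cdot\delta q+O(4)$. Hence

$$
S(\xi(q))=-2U(q)+O(5).
$$

Because the gradient is $O(3)$, the quartic part of $S(\xi(q))$ is found by inserting (8) and making $S$ stationary with respect to second-order corrections. There are three contributions.

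(i) We insert (8) into (3), postponing the terms $(\Delta F_n)^2$. The first two terms of (3) give $-h^4/2$ at fourth order. The third gives $4h^2\phi^2+4c_0c_1h^4$, and the last gives $-4c_0c_1h^4$.

(ii) The forcing of $\zeta_n$ is odd under $n\to-n$, so its correction can be taken as $(0,\mu_1,\mu_2,0,-\mu_2,-\mu_1)$. It contributes $-2\mu_1\mu_2+4h\phi(\mu_2-\mu_1)$, with stationary value $-8h^2\phi^2$.

(iii) The correction of $\phi_n$ has differences $d_n$ with $\sum d_n=0$. Together with the postponed terms it contributes $\sum[\frac12(d_n-f_n)^2+b_nd_n]$, where

$$
f=\tfrac12h^2(c_0,\ c_0-c_1,\ -c_1,\ -c_1,\ c_0-c_1,\ c_0),\qquad b=2h^2(0,c_0,1,1,c_0,0).
$$

The stationary value is

$$
\tfrac1{12}\Big[\sum(b_n-f_n)\Big]^2-\tfrac12\sum b_n^2+\sum b_nf_n=\big[3-(4c_0^2+4)+(4c_0^2-2)\big]h^4=-3h^4 .
$$

Adding the three contributions, we obtain

$$
U=\tfrac74h^4+2h^2\phi^2 . \tag{9}
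$$

Neither $K$ nor $U$ depends on the radii. This is why the theorem holds for every ratio $r_1/r_2$.

## III. PERIODIC ORBITS AND STABLE ISLANDS

We now study the return map of the itinerary (5), with $\varepsilon=1/N$ as the small parameter. We first identify the limit of the two long arcs and then add the single steps.

### A. A straight-line solution

Put $u=\phi/\sqrt3$ and $v=\sqrt3\,\kappa$. From here on, vectors $q$ and $p$ are written in the components $(h,u)$ and $(\eta,v)$.

Under the scaling $q=\varepsilon\hat q$, $p=\varepsilon^2\hat p$, the map $e^{NH}$ becomes the time-one map of the polynomial $\varepsilon^{-4}H(\varepsilon\hat q,\varepsilon^2\hat p)$. At $\varepsilon=0$, and with hats omitted, this polynomial is

$$
\tfrac12(\eta^2+v^2)+\tfrac74h^4+6h^2u^2 . \tag{10}
$$

The line $u=\sqrt{5/12}\,h$ is invariant, and on it $\ddot h=-12h^3$. We take the solution that leaves the origin at time 0 with $h>0$ and first returns at time 1. Its initial momentum is

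$$
e=(\alpha,\beta),\qquad \alpha=\varpi^2/\sqrt6,\qquad \beta=\sqrt{5/12}\,\alpha,
$$

and its final momentum is $-e$. The second arc is the negative of this one.

Let $e^\perp=(-\beta,\alpha)$. We write initial variations as

$$
\delta q=te+Qe^\perp,\qquad \delta p=Pe+Ye^\perp,
$$

and final variations in the same way with the opposite overall sign. Both arcs then have the same linearization $A$.

On the line, the Hessian of the potential has the eigenvalue $36h^2$ along $e$ and $2h^2$ along $e^\perp$. Thus $A$ splits into two parts. Time translation and the scaling $q(\tau)\to\lambda q(\lambda\tau)$ give the longitudinal part,

$$
(t,P)\mapsto(t+P/2,\ P).
$$

The transverse equation is $\ddot Q+2h^2Q=0$. Its transfer matrix has trace $2\cos\nu_0$, as shown in Appendix A. In suitable linear symplectic coordinates, $A$ therefore rotates the $(Q,Y)$ plane, and $A^2$ rotates it by $\pm2\nu_0$.

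The ratio $\nu_0/\pi$ is irrational. Otherwise (1) would make $e^{i\pi\sqrt{21}/12}$ algebraic, contrary to the Gelfond–Schneider theorem [15].

We denote the action of the transverse rotation by $I$ and the average over its angle by $\langle\cdot\rangle$. Then $\langle Q^2\rangle=\varkappa I$ with $\varkappa>0$.

### B. The return map

We cut the orbit in the middle of the single steps (7). Each arc is then approximated by

$$
\Psi=V\circ e^{NH}\circ V .
$$

In the scaled variables, $\Psi$ is analytic in $\varepsilon$ and reduces to the time-one map of (10) at $\varepsilon=0$. It satisfies $\rho\Psi\rho=\Psi^{-1}$.

The matrix $\partial q/\partial p$ of the limiting arc is invertible. Its longitudinal entry is nonzero by the above, and its transverse entry is an off-diagonal element of an elliptic matrix. The implicit function theorem thus gives momenta

$$
p_1=\varepsilon^2(e+O(\varepsilon)),\qquad p_2=-\varepsilon^2(e+O(\varepsilon)),
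$$

analytic in $\varepsilon$, with $\Psi(0,p_1)=(0,p_2)$. Both points are fixed by $\rho$, so reversibility gives $\Psi(0,p_2)=(0,p_1)$.

Around these points we introduce two charts,

$$
q=\pm\varepsilon^2(te+Qe^\perp),\qquad p=p_j\pm\varepsilon^3(Pe+Ye^\perp), \tag{11}
$$

with the upper sign for $j=1$ and the lower sign for $j=2$. In both charts the symplectic form is the same multiple of $dP\wedge dt+dY\wedge dQ$. The estimates below are uniform on bounded complex sets in these charts, so they also hold for derivatives.

*The arcs.* The charts magnify the scaled variables by $1/\varepsilon$. Taylor expansion therefore shows that $\Psi$, taken from chart $j$ to the other chart, equals

$$
A\circ(\mathrm{id}+\varepsilon X_{G_j})+O(\varepsilon^2), \tag{12}
$$

where $G_j$ is a polynomial of degree at most three.

The same formula holds for the true arcs. In the scaled variables, each block differs from $e^H$ by $O(\varepsilon^6)$ and has Lipschitz constant $1+O(\varepsilon)$. After $N$ blocks the error is $O(\varepsilon^5)$, which is $O(\varepsilon^4)$ in the charts.

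We do not need to compute $G_j$, because energy conservation gives enough information. The map $V$ preserves $H_2$, the flow preserves $H$, and $H-H_2=O(\varepsilon^8)$ in the charts. Hence $\Psi$ preserves $H_2$ up to $O(\varepsilon^8)$. In chart $j$ we have

$$
H_2=\text{const}+\varepsilon^5|e|^2\big(P+\varepsilon E_j(P,Y)+O(\varepsilon^2)\big)
$$

for some polynomial $E_j$. Comparing terms of order $\varepsilon$ yields

$$
\partial_tG_1=E_2\circ A-E_1,\qquad \partial_tG_2=E_1\circ A-E_2 .
$$

The average of $E_j$ is unchanged by $A$, so

$$
\partial_t\langle G_1+G_2\rangle=0 . \tag{13}
$$

*The single steps.* In the charts (11), the middle factor of (7) becomes $\mathrm{id}+\varepsilon X_k+O(\varepsilon^2)$, with

$$
k(t,Q)=\pm|e|^{-2}K(te+Qe^\perp,e).
$$

The sign is the same for both single steps. Indeed, $\sigma$ is opposite at the two steps, the two charts have opposite signs, and $K$ is cubic.

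In the present components, Eq. (6) reads $\sqrt3K=6h^2u-h\eta v-\frac32u\eta^2$. We insert $h=\alpha t-\beta Q$, $u=\beta t+\alpha Q$ and $(\eta,v)=(\alpha,\beta)$. With $\beta^2=5\alpha^2/12$, this gives

$$
\sqrt3K=\alpha^2\beta\big(6t^3-\tfrac52t-\tfrac{19}2tQ^2\big)+\text{terms odd in }Q. \tag{14}
$$

*The full period.* Composing the two arcs and the two kicks, we obtain the return map

$$
\mathcal P_\varepsilon=A^2\circ(\mathrm{id}+\varepsilon X_G)+O(\varepsilon^2),\qquad G=G_1+(k+G_2)\circ A+k\circ A^2 . \tag{15}
$$

On $P=0$ the map $A$ is a pure rotation. Equations (13) and (14) therefore give

$$
W(t,I):=\langle G\rangle\big|_{P=0}=\pm\frac{4\sqrt5\,\alpha}{17}\Big[6t^3-\Big(\frac52+\frac{19}2\varkappa I\Big)t\Big]+W_0(I). \tag{16}
$$

The function $W_0$ is affine, since $G$ has degree at most three.

### C. Invariant tori

For either sign in (16), $W(t,0)$ has a nondegenerate local minimum $t_*$, with

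$$
|t_*|=\frac{\sqrt5}{6}<\frac12,\qquad \partial_t^2W(t_*,0)=\frac{120\,\alpha}{17}=\frac{20\sqrt6}{17}\varpi^2 .
$$

Appendix B applies to (15) and (16). For small $\varepsilon$ it gives an elliptic fixed point of $\mathcal P_\varepsilon$ within $O(\varepsilon)$ of $(t,P,Q,Y)=(t_*,0,0,0)$. Its multipliers are those stated in the theorem. There is no resonance of order at most four, and the Hessian of the Birkhoff normal form with respect to the actions is nonsingular.

It remains to verify (2). Up to $O(\varepsilon^3)$, the single step in chart 1 takes $h$ from $\varepsilon^2\alpha(t_*-\frac12)$ to $\varepsilon^2\alpha(t_*+\frac12)$. In chart 2 the signs are opposite. Since $|t_*|<\frac12$, the variable $h$ changes sign at both steps as required by (5).

Along each arc, the scaled orbit is within $O(\varepsilon)$ of the straight-line solution, and a block changes $h$ by $\eta+O(\varepsilon^3)$. Near the ends of an arc, $h$ is therefore monotone with increments of order $\varepsilon^2$. Away from the ends it is of order $\varepsilon$. Thus $h$ keeps the required sign, and after $i$ blocks both $|h|$ and $|w|$ are comparable to

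$$
\varepsilon^2\min(i+1,\ N+1-i).
$$

The corrections to (4), including those from our coordinate changes, are $O(|w|^2)=O(\varepsilon|h|)$. They cannot change any sign, so (2) holds strictly at every reflection.

All $\xi_n$ are $O(\varepsilon)$. The reflection points therefore lie on the walls near the vertices of the rhombus, and the chords lie inside $\Omega$ by convexity. We have found a billiard orbit with property 1, and $\mathcal P_\varepsilon$ is the true return map near it. After $6N+2$ reflections the orbit has been rotated by $\pi$ about the $z$ axis, so it closes in the desymmetrized billiard. Different values of $N$ give different itineraries and hence different orbits.

We now apply the KAM theorem in the following form [16]. *Suppose an elliptic fixed point of an analytic symplectic map has no resonance of order at most four, and the Hessian of its Birkhoff normal form is nonsingular. Then each of its neighborhoods contains a positive-measure union of invariant Lagrangian tori with quasiperiodic motion.*

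Following these tori with the billiard flow gives property 3. They form invariant sets of positive but arbitrarily small measure, which excludes ergodicity. On each torus the linearized map is block triangular with constant unit diagonal blocks in a suitable frame, so the Lyapunov exponents vanish. This proves the theorem.

### D. Separated cylinders

Suppose a box of height $a$ is inserted symmetrically between the cylinders. In $F_n$ this replaces $\zeta_n^2$ by $(\sigma_n\zeta_n-a')^2$, with $a'=aR/(2r_1r_2)$. In (2), the threshold $0$ is replaced by $a'$.

For fixed $N$ the return map depends analytically on $a$. The fixed point persists because no multiplier equals 1. Its ellipticity, the two KAM conditions and the strict inequalities (2) are open conditions.

Hence, for all $r_1,r_2$ and every integer $m$, there is $a_0>0$ such that the billiard has at least $m$ stable islands whenever $0\le a<a_0$. A positive separation alone does not ensure hyperbolicity, and results such as those of Refs. [7,8] necessarily require a lower bound on it.

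## IV. SUMMARY

We proved that the three-dimensional stadium with touching cylinders has infinitely many stable islands for every ratio of the radii. This includes the ratio $\sqrt2$ used in experiment. Contrary to the numerical conclusion of Ref. [10], stable orbits do not require the extra symmetry at $r_1=r_2$. At equal radii, where the existence of an island had been left undecided, islands exist as well.

The orbits follow a straight-line solution of a quartic oscillator, which is transversally stable. The two exceptional steps in each period stabilize the remaining direction and supply the twist needed for the KAM theorem.

The construction applies to long orbits in a thin layer around $z=0$. It is therefore compatible with the instability of the short orbits found numerically and with the observed random-matrix statistics of the low-lying levels. We have not estimated the smallest admissible $N$ or the volume of the islands. We also make no claim about the particular orbit of length $10.1706\,r_2$ reported in Ref. [10].

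## APPENDIX A. TRANSVERSE STABILITY

The following calculation is due to Yoshida [13]. After rescaling $h$ and time, the equations are

$$
\ddot h=-h^3,\qquad \ddot Q+\tfrac16h^2Q=0,\qquad \max h=1 .
$$

In the variable $\omega=h^4$ the second equation is hypergeometric:

$$
\omega(1-\omega)Q''+\big(\tfrac34-\tfrac54\omega\big)Q'+\tfrac1{48}Q=0 .
$$

Its parameters are $b_\pm=(1\pm\sqrt{7/3})/8$ and $3/4$. The solutions with initial data $(1,0)$ and $(0,1)$ at $h=0$ are

$$
Q_1={}_2F_1(b_+,b_-;\tfrac34;\omega),\qquad Q_2=\sqrt2\,h\;{}_2F_1(b_++\tfrac14,b_-+\tfrac14;\tfrac54;\omega).
$$

At the turning point $\omega=1$, Gauss's connection formula gives

$$
Q_1=\frac{\sqrt\pi\,\Gamma(\frac34)}{\Gamma(\frac34-b_+)\Gamma(\frac34-b_-)},\qquad 
\dot Q_2=\frac{\sqrt\pi\,\Gamma(\frac14)}{\Gamma(\frac14+b_+)\Gamma(\frac14+b_-)} .
$$

The arc is symmetric about this point. Half the trace of its transfer matrix is therefore

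$$
2Q_1\dot Q_2-1=2\sqrt2\,\sin\!\big(\tfrac\pi4+\pi b_+\big)\sin\!\big(\tfrac\pi4+\pi b_-\big)-1=\sqrt2\,\cos\frac{\pi\sqrt{21}}{12}.
$$

Since $3<\sqrt{21}<6$, this number lies in $(0,1)$, as used in (1).

## APPENDIX B. BIRKHOFF NORMAL FORM

Consider real-analytic symplectic maps

$$
\mathcal P_\varepsilon=\mathcal P_0\circ(\mathrm{id}+\varepsilon X_G)+O(\varepsilon^2)
$$

on a fixed complex domain. The map $\mathcal P_0$ is the product of the shear $(t,P)\mapsto(t+P,P)$ and a rotation by $\nu$, with $\nu/\pi$ irrational. The function $G$ is a cubic polynomial whose average at $P=0$ is

$$
W=a_3t^3+(a_1+a_2I)t+W_0(I),\qquad a_1a_3<0,\quad a_2\ne0,
$$

with $W_0$ affine. Let $t_*$ be the local minimum of $W(t,0)$, and assume that $(t_*,0,0,0)$ lies in the domain. We derive the properties used in Sect. III C in four steps.

*1. Averaging.* On polynomials of bounded degree in the $j$th Fourier mode of the rotation, the operator $f\mapsto f\circ\mathcal P_0-f$ has the single eigenvalue $e^{ij\nu}-1$. It is invertible for $j\neq0$. Conjugation by $e^{\varepsilon f}$, with a suitable polynomial $f$, therefore replaces $G$ by $\langle G\rangle$.

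*2. The fixed point.* After dividing the equation for $P$ by $\varepsilon$, the fixed-point equations read

$$
P=O(\varepsilon),\qquad (Q,Y)=O(\varepsilon),\qquad \partial_t\langle G\rangle=O(\varepsilon).
$$

At $\varepsilon=0$ they have the nondegenerate solution $(t_*,0,0,0)$. Hence there is a fixed point within $O(\varepsilon)$ of it, which we move to the origin.

*3. Reduction to one degree of freedom.* Up to $O(\varepsilon^2)$, the 3-jet of the map now commutes with the rotations. Apply the implicit function theorem in the finite-dimensional group of symplectic 3-jets, using the invertible operators of step 1. A further conjugation $\mathrm{id}+O(\varepsilon^2)$ then makes the jet commute with the rotations exactly.

After the rotation by $\nu$ is factored out, the jet is close to $e^{P^2/2}$. The exponential map is locally invertible at a nilpotent element. The jet is therefore the time-one map of a polynomial $\mathcal H$ in $t$, $P$ and $I$. In the Campbell–Hausdorff formula, every bracket with $P^2/2$ carries a factor $P$. Thus

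$$
\mathcal H=\tfrac12P^2+\varepsilon\big[W(t_*+t,I)-W(t_*,0)+P\,\widetilde G\big]+O(\varepsilon^2)
$$

for a polynomial $\widetilde G$. With $P=\sqrt\varepsilon\,\tilde P$, we obtain, coefficient by coefficient,

$$
\mathcal H/\varepsilon=\tfrac12\tilde P^2+W(t_*+t,I)-W(t_*,0)+O(\sqrt\varepsilon). \tag{B1}
$$

This is an oscillator with one degree of freedom and the parameter $I$. Let $\mathcal E_\varepsilon(J,I)$ be its normal form to second order in $I$ and in its own action $J$. Since the minimum is nondegenerate, $\mathcal E_\varepsilon\to\mathcal E_0$.

The action in the original variables is $I_1=\sqrt\varepsilon J$. The Birkhoff normal form of $\mathcal P_\varepsilon$ is therefore

$$
\nu I+\varepsilon\,\mathcal E_\varepsilon(I_1/\sqrt\varepsilon,\ I).
$$

Its frequencies at the origin satisfy

$$
\vartheta_1^2=\varepsilon\,\partial_t^2W(t_*,0)\,(1+o(1)),\qquad \vartheta_2=\nu+O(\varepsilon).
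$$

Since $\nu/\pi$ is irrational and $0<\vartheta_1\to0$, there is no resonance of order at most four for small $\varepsilon$. The Hessian determinant of the normal form is $\varepsilon\,(\det\partial^2\mathcal E_0+o(1))$.

*4. The twist.* Terms affine in $I$ do not affect the Hessian. Constant rescalings bring the limit of (B1) to the form

$$
\tfrac12\tilde P^2+\tfrac13t^3-\lambda t,
$$

where $\lambda>0$ is an affine function of $I$. Its slope is nonzero because $a_2\ne0$.

The potential has its minimum at $t=\sqrt\lambda$, with squared frequency $2\sqrt\lambda$. An oscillator with potential $\frac12\omega_0^2x^2+gx^3$ has energy $\omega_0J-\frac{15}4g^2J^2/\omega_0^4+O(J^3)$ [17]. Hence

$$
\mathcal E_0=-\tfrac23\lambda^{3/2}+\sqrt2\,\lambda^{1/4}J-\frac{5}{48\lambda}J^2+\cdots .
$$

At $J=0$, the Hessian determinant with respect to $(J,\lambda)$ is

$$
\Big(-\frac5{24\lambda}\Big)\Big(-\frac1{2\sqrt\lambda}\Big)-\frac1{8\lambda^{3/2}}=-\frac1{48\lambda^{3/2}}\ne0 .
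$$

The Hessian of the Birkhoff normal form is thus nonsingular for all small $\varepsilon>0$.
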